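\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\wa}{\mathtt{a}}
\newcommand{\wb}{\mathtt{b}}
\newcommand{\wc}{\mathtt{c}}
\newcommand{\word}[1]{\mathtt{#1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ellC}{\ell_{\mathrm{C}}}
\newcommand{\T}{\mathsf{T}}

\title{Lyndon words with few Lyndon factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell(n)$ be the least number of distinct Lyndon factors in a Lyndon word of
length $n$. Saari proved that $\ell(n)\ge\lceil\log_\phi n\rceil+1$, where $\phi$ is
the golden ratio, and that equality holds when $n$ is a Fibonacci number. We show
that for almost all lengths this bound can be improved by a constant factor:
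$\ell(n)>1.03\log_\phi n$ for all but $O(X^{0.991})$ integers $n\le X$. In the other
direction, we show that $\ell(n)\le 2\log_\phi n+6$ for all $n$ and that
$\ell(n)\le1.2\log_\phi n$ for almost all $n$. Finally, we prove that the best
Christoffel word of length $n$ can miss the minimum $\ell(n)$ by an arbitrarily large
amount. This answers a question of Glen, Simpson, and Smyth in the negative.
\end{abstract}

\keywords{Lyndon word, Christoffel word, Fibonacci word, Golden ratio, Continued fraction}

\maketitle

\section{Introduction}

A Lyndon word is a word that is lexicographically smaller than each of its nonempty
proper suffixes~\cite{Lothaire}. A long Lyndon word necessarily contains many shorter
ones. Let $\calL(w)$ be the number of distinct Lyndon factors of a word $w$, and let
$\ell(n)$ be the minimum of $\calL(w)$ over all Lyndon words of length~$n$ on all
ordered alphabets. Saari~\cite{Saari} proved that
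\begin{equation}\label{eq:saari}
\ell(n)\ge\lceil\log_\phi n\rceil+1,\qquad \phi=(1+\sqrt5)/2,
\end{equation}
and that the Fibonacci Lyndon words attain this bound. The same words appear as
extremal objects in the work of Gateva-Ivanova and Fl{\o}ystad~\cite{GF} on monomial
algebras. For a length that is not close to a Fibonacci number,
however,~\eqref{eq:saari} need not be close to the truth.

Our main result, Theorem~\ref{thm:lower}, is that it almost never is: for all but
$O(X^{0.991})$ of the integers $n\le X$, every Lyndon word of length $n$ has more than
$1.03\log_\phi n$ Lyndon factors. Thus the tempting formula $\ell(n)\sim\log_\phi n$ is
false. Some exceptional set is unavoidable, because~\eqref{eq:saari} is an equality at
the Fibonacci numbers. The proof shows that a word with few Lyndon factors is built
mostly by the two steps of the Euclidean algorithm, and that the remaining steps
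are too wasteful to supply the missing lengths.

The known upper bounds come from Christoffel words. Glen, Simpson, and Smyth~\cite{GSS}
expressed the number of Lyndon factors of such a word as a sum of partial quotients.
Hence the proof of Zaremba's conjecture in a recent preprint of Zhang~\cite{Zhang},
which builds on work of Shkredov~\cite{Shkredov}, gives $\ell(n)=O(\log n)$ with an
unspecified constant. In Theorem~\ref{thm:all} we show by an elementary construction
that $\ell(n)\le2\log_\phi n+6$ for every $n$. In Theorem~\ref{thm:almost} we lower the
factor $2$ to $1.2$ for almost all $n$. There we rely on Kan's refinement~\cite{Kan} of
the theorems of Bourgain and Kontorovich~\cite{BK} and Huang~\cite{Huang}. We do not
determine the exact constant between $1.03$ and $1.2$, nor do we prove that there is one.

Saari~\cite{Saari} also conjectured that for $n\ne6$ only Christoffel words attain
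$\ell(n)$. Glen, Simpson, and Smyth found another minimizing word of length $28$. Since
it merely ties with a Christoffel word, they asked whether at least one Christoffel word
of each length attains the minimum~\cite[Open Problem~1]{GSS}. Let $\ellC(n)$ be the
minimum of $\calL(w)$ over the Christoffel words of length $n\ge2$. In
Theorem~\ref{thm:gap} we prove that $\ellC(n)-\ell(n)$ is unbounded. So the answer is
no, even if an additive constant is allowed.

\section{Preliminaries}

We follow the terminology of~\cite{Lothaire}. Alphabets are finite and totally ordered,
$\wa<\wb<\wc$ are letters, and $<$ also denotes the lexicographic order. We write
$u\prec v$ if $u<v$ and $u$ is not a prefix of $v$. This relation is transitive, and it
is preserved when arbitrary words are appended to $u$ and~$v$. The Fibonacci numbers are
indexed so that $F_1=F_2=1$.

A nonempty word $w$ is Lyndon if and only if $w\prec s$ for every nonempty proper
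suffix~$s$ of $w$. In particular, a Lyndon word begins with its smallest letter, and
unless it is a letter, it ends with a different one. The next lemma is immediate from
this characterization.

\begin{lemma}\label{lem:run}
Let $u$ be the smallest letter of a word $w$, and let $j\ge1$. If $w$ begins with $u^j$,
has no other occurrence of $u^j$, and does not end with $u$, then $w$ is a Lyndon word.
\end{lemma}

A \emph{Lyndon code} is a finite set $C$ of Lyndon words, none of which is a prefix of
another. It is totally ordered by $\prec$, so we may use it as an alphabet. If $U$ is a
word over $C$, then $\overline U$ denotes the word that it spells. Clearly $U\prec U'$
implies $\overline U\prec\overline{U'}$.

\begin{lemma}\label{lem:code}
A word $U$ over a Lyndon code is Lyndon if and only if $\overline U$ is Lyndon.
\end{lemma}
\begin{proof}
Suppose that $U$ is Lyndon with first letter $u$. A nonempty proper suffix of
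$\overline U$ is either spelled by a proper suffix of $U$, or begins with a nonempty
proper suffix $s$ of a letter $v$ of $U$. In the second case $u\preceq v\prec s$. So in
both cases the suffix is $\succ\overline U$. If $U$ is not Lyndon, it has a nonempty
proper suffix $U'$ such that $U'\prec U$ or $U'$ is a prefix of $U$. The same relation
then holds between $\overline{U'}$ and $\overline U$.
\end{proof}

We need three morphisms on $\{\wa,\wb\}^*$:
\[
\sigma_1\colon \wa\mapsto\word{ab},\ \wb\mapsto\wb;\qquad
\sigma_2\colon \wa\mapsto\word{aab},\ \wb\mapsto\word{ab};\qquad
\sigma_4\colon \wa\mapsto\word{aabb},\ \wb\mapsto\word{ab}.
\]
The first two are classical Christoffel morphisms. The block $\word{aabb}$ in the third
is already visible in the word of length $28$ from~\cite{GSS}, which is
$\sigma_2(\word{aab}\,\word{aabb}\,\word{aabb})$.

\begin{lemma}\label{lem:morph}
Let $w\in\{\wa,\wb\}^+$ be a Lyndon word with $|w|\ge2$, and let $c\in\{1,2,4\}$. Then
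$\sigma_c(w)$ is a Lyndon word and $\calL(\sigma_c(w))\le\calL(w)+c$.
\end{lemma}
\begin{proof}
The blocks $u=\sigma_c(\wa)$ and $v=\sigma_c(\wb)$ form a Lyndon code with $u\prec v$, so
$\sigma_c(w)$ is Lyndon. By inspection, every proper prefix of $v$ is a prefix of $u$,
every nonempty proper suffix of a block is $\ge v$, and exactly $c+2$ Lyndon words occur
inside the blocks.

Any other Lyndon factor $x$ of $\sigma_c(w)$ begins with a nonempty suffix $s$ of a block
and ends with a nonempty prefix $p$ of a later block. If $p$ is not a whole block, then it
is a prefix of $u$, so $x\prec p$ gives $x\prec u$. This is impossible because
$u\preceq s$. Thus $p$ is a whole block. If $s$ is not a whole block, then
$s<x<p\le v\le s$, which is absurd. Hence $x$ is the image of a factor of $w$ of length
at least~$2$. That factor is Lyndon by Lemma~\ref{lem:code}, and there are
$\calL(w)-2$ such factors.
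\end{proof}

By a \emph{pair} we mean a column vector $(x,y)$ with $x\ge y>0$. Its \emph{ratio} is
$r=y/x$. The two \emph{moves}
\[
A(x,y)=(x+y,x),\qquad R(x,y)=(x+y,y)
\]
are identified with their matrices. They send the ratio $r$ to $1/(1+r)\ge1/2$ and to
$r/(1+r)\le1/2$, respectively. Put $P(x,y)=\phi x+y$. For a pair $v$ with ratio $r$,
\begin{equation}\label{eq:P}
P(Av)=\phi P(v),\qquad P(Rv)=\phi\,g(r)P(v),\qquad\text{where }
g(r)=\frac{1+\phi r}{\phi+r}.
\end{equation}
The function $g$ is increasing, and $g(1)=1$.

The Christoffel words of length $n\ge2$, called Sturmian Lyndon words in~\cite{Saari},
are Lyndon words over $\{\wa,\wb\}$. There is one for each reduced fraction $p/n$ with
$0<p<n$, and it has $p$ occurrences of $\wb$.

\begin{lemma}[Glen, Simpson, and Smyth~\cite{GSS}]\label{lem:GSS}
If $w$ is the Christoffel word associated with $p/n=[0;a_1,\dots,a_m]$, then
$\calL(w)=1+a_1+\dots+a_m$.
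\end{lemma}

Since $R^{a-1}A(x,y)=(ax+y,x)$, the denominator $n$ in Lemma~\ref{lem:GSS} is the first
coordinate of $(R^{a_m-1}A)\cdots(R^{a_1-1}A)(1,0)$. As $A(1,0)=(1,1)$, it follows that
\emph{the length of a Christoffel word $w$ is the first coordinate of a pair obtained from
$(1,1)$ by $\calL(w)-2$ moves}.

\section{Lyndon factors of Lyndon words of typical length}

Let $w$ be a Lyndon word with $|w|\ge2$. We take it apart by repeatedly eliminating the
smallest letter. This is Lazard's elimination process, see~\cite{Reutenauer}; our task
is to keep track of the Lyndon factors that it uncovers.

We define Lyndon codes $C_0,\dots,C_T$ and words $W_i$ over $C_i$ such that
$\overline{W_i}=w$ and every element of $C_i$ occurs in $W_i$. Each $W_i$ is Lyndon by
Lemma~\ref{lem:code}. Let $C_0$ be the set of letters of $w$, and let $W_0=w$. Suppose that
$W_i$ is not a letter, and put $u=\min C_i$. Cutting $W_i$ after each letter other
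than~$u$ factorizes it into \emph{blocks} $u^jd'$, where $j\ge0$ and $d'\ne u$. We call
$j$ the \emph{exponent} of the block. The blocks are Lyndon words over $C_i$, and distinct
blocks are comparable under $\prec$. So the words that they spell form a Lyndon code
$C_{i+1}$, and the factorization defines a shorter word $W_{i+1}$. The process ends with
$C_T=\{w\}$. Then $W_{T-1}$ is a single block, so $\#C_{T-1}=2$.

At stage $i<T$, denote the first block by $u^ed$. It is the smallest block, so $e\ge1$ is
the largest exponent. The \emph{cost} $c_i$ is the number of Lyndon factors of $W_i$ that
begin with $u$ but not with $u^ed$. The factors
\begin{equation}\label{eq:basic}
u,\quad ud,\quad u^2d,\quad\dots,\quad u^{e-1}d
\end{equation}
show that $c_i\ge e$. A factor counted by $c_i$ is either $u$ or $\succ u^ed$. Thus it
spells a Lyndon factor of $w$ that begins with $\min C_i$ but not with $\min C_{i+1}$.
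Since each $\min C_i$ is a prefix of $\min C_{i+1}$, different stages give different
factors, and
\begin{equation}\label{eq:cost}
c_0+c_1+\dots+c_{T-1}\le\calL(w).
\end{equation}

A \emph{weight} on $C_i$ is a positive nonincreasing function on $C_i$. Extended
additively to the blocks, it gives a weight on $C_{i+1}$. Indeed, $u$ has the largest
weight in $C_i$, and blocks are ordered first by decreasing exponent and then by their last
letter. In particular, length is a weight at every stage. For $i<T$, the \emph{leading
pair} of a weight on $C_i$ consists of its values at the smallest and the second smallest
element. Put
\[
E_e(x,y)=\bigl(ex+y,\ (e-1)x+y\bigr).
\]
Then $E_1=R$ and $E_e=AR^{e-2}A$ for $e\ge2$, so $E_e$ is a product of $e$ moves.
Inequalities between pairs are meant coordinatewise.

\begin{lemma}\label{lem:stage}
Let $i<T-1$, and let $(x,y)$ and $(x',y')$ be the leading pairs of a weight at stages $i$
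and $i+1$. One of the following holds, and which one does not depend on the weight.
\begin{itemize}
\item[(i)] $\#C_i=\#C_{i+1}=2$, $(x',y')=E_e(x,y)$, and $c_i\ge e$.
\item[(ii)] $\#C_i=2$, $e\ge2$, $(x',y')\le E_e(x,y)$, and $c_i\ge e+1$.
\item[(iii)] $\#C_i\ge3$, $(x',y')\le E_e(x,y)$, and $c_i\ge2e-1$.
\item[(iv)] $\#C_i\ge3$, $(x',y')\le(ex+y,ex+y)$, and $c_i\ge2e$.
\end{itemize}
\end{lemma}
\begin{proof}
A block of exponent $j$ has weight at most $jx+y$. This gives the bounds for $(x',y')$ in
the four cases below, so we only discuss the cost.

\emph{Case (i)}. Suppose that $\#C_i=2$ and that all exponents are at least $e-1$. Since
$i+1<T$, both $u^ed$ and $u^{e-1}d$ are blocks, and (i) follows.

\emph{Case (ii)}. Suppose that $\#C_i=2$ and that some block has exponent $j\le e-2$. The
first such block follows a block of exponent at least $e-1$. Hence $u^{e-1}du^jd$ is a
factor of $W_i$. It is Lyndon by Lemma~\ref{lem:run}, and it is counted by $c_i$ in
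addition to the words in~\eqref{eq:basic}.

\emph{Case (iii)}. Suppose that $\#C_i\ge3$ and that $u^ed$ is the only block of
exponent~$e$. Fix an occurrence in $W_i$ of a letter $d'\notin\{u,d\}$. For $1\le j<e$,
take the factor that runs from the last occurrence of $u^j$ before this $d'$ up to and
including this~$d'$. It begins with exactly $j$ letters $u$, and it is Lyndon by
Lemma~\ref{lem:run}. These $e-1$ words end with $d'$, so they are not
in~\eqref{eq:basic}.

\emph{Case (iv)}. Suppose that $\#C_i\ge3$ and that $u^ed'$ is a block with $d'\ne d$. Then
$c_i$ counts $ud',\dots,u^ed'$ in addition to the words in~\eqref{eq:basic}.
\end{proof}

Moves can multiply lengths by $\phi$ per unit of cost. The next lemma shows that stages with
three or more letters achieve at most $\rho=3^{1/3}=1.4422\ldots$ per unit. Define
\[
N(x,y)=\max\{\phi x+y,\ \rho(x+y),\ x+2y\}.
\]
This function is increasing in both variables, and $N\ge P$.

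\begin{lemma}\label{lem:norm}
In cases \textup{(iii)} and \textup{(iv)} of Lemma~\ref{lem:stage} we have
$N(x',y')\le\rho^{c_i}N(x,y)$. In case \textup{(ii)} we have
$N(x',y')\le\rho^{c_i}\bigl(\frac53x+\frac34y\bigr)$.
\end{lemma}
\begin{proof}
Write $N=N(x,y)$. In every case
\[
N(x',y')\le3(ex+y)\le3e(x+y)\le e\rho^2N.
\]
This settles case (iv), because $e\le\rho^{2e-2}$. It also settles case (iii) for $e\ge3$,
because then $e\le\rho^{2e-3}$. In the remaining cases $N(x',y')$ is at most the largest of
\begin{equation}\label{eq:three}
(\phi^2e-1)x+\phi^2y,\qquad \rho(2e-1)x+2\rho y,\qquad(3e-2)x+3y.
\end{equation}

Consider case (iii) with $e=1$. Comparing coefficients gives
\[
\phi x+\phi^2y\le\rho\bigl(0.3\rho(x+y)+0.7(x+2y)\bigr)\le\rho N.
\]
The other two forms are $\rho(x+2y)\le\rho N$ and $x+3y\le\frac43(x+2y)\le\rho N$. In case
(iii) with $e=2$, the first form is $\phi^2P(x,y)$ and the other two are at most
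$3\rho(x+y)$. So all three are at most $3N=\rho^3N$.

Consider case (ii). If $e=2$, then in each form in~\eqref{eq:three} the coefficient of $x$
is at most $5$ and the sum of the coefficients is at most $7.25$. Since $x\ge y$, each form
is at most $5x+2.25y=\rho^3(\frac53x+\frac34y)$. If $e\ge3$, then the coefficients of $y$
are at most $3<\frac34\rho^4$. The coefficients of $x$ are at most $5\rho=\frac53\rho^4$ when
$e=3$, and they grow by a factor of at most $10/7<\rho$ whenever $e$ increases by one.
\end{proof}

A \emph{detour} is a run of stages $i,\dots,i'-1$, where stage $i$ is in case (ii) and $i'$
is the next index with $\#C_{i'}=2$. Such an index exists because $\#C_{T-1}=2$. The
\emph{cost} of the detour is $K=c_i+\dots+c_{i'-1}\ge3$. Its \emph{matrix}
$M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ has one
row for each element of $C_{i'}$, in increasing order, recording how often the two elements
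of $C_i$ occur in it. Let $\calM_K$ be the set of matrices of all detours of cost $K$ in all
Lyndon words. The lengths at the end of a detour depend only on its matrix and on the
lengths at its start, so we count matrices rather than detours.

\begin{lemma}\label{lem:detour}
Every $M\in\calM_K$ maps pairs to pairs and satisfies
\[
N(M(x,y))\le\rho^K\bigl(\tfrac53x+\tfrac34y\bigr).
\]
Furthermore, $\#\calM_K\le\rho^{4K}/3$.
\end{lemma}
\begin{proof}
Any pair $(x,y)$ defines a weight on $C_i$, whose leading pair at stage $i'$ is $M(x,y)$. So
the first claim follows from Lemma~\ref{lem:norm}. Taking $x=y=1$ gives
\[
\alpha+\beta+\gamma+\delta\le S:=\tfrac{29}{12}\rho^{K-1}.
\]
The smaller element of $C_{i'}$ begins with $u^ed$, where $e\ge2$, and the larger one ends
with $d$. Thus $\alpha-1$, $\beta$, $\gamma+1$, and $\delta$ are positive integers with sum
at most~$S$. The number of such quadruples is
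$\binom{\lfloor S\rfloor}{4}\le S^4/24<\rho^{4K}/3$.
\end{proof}

A \emph{step} is either a move, which has cost $1$, or a matrix $M\in\calM_K$ labelled with
the cost $K$. We bound the number of cheap sequences of steps in the usual way, by finding a
test function for the associated transfer operator. Put $z=(1.2\,\phi^{20})^{-1}$ and
\[
V(x,y)=P(x,y)^{20}\,\eta(y/x),
\]
where $\eta$ is the step function given by the first two columns of Table~\ref{tab}. At a
common endpoint of two intervals, $\eta$ takes the smaller of the two values.

\begin{table}[ht]
\[
\begin{array}{l|c|cc|cc|c}
\text{interval}&\eta&A&R&g^{20}\le&\kappa^{20}\le&\eqref{eq:test}\le\\ \hline
J_1=(0,1/3]&1.6&J_5&J_1&0.009&1.81&1.594\\
J_2=[1/3,1/2]&1.1&J_4&J_1&0.043&0.70&1.006\\
J_3=[1/2,2/3]&1&J_3&J_2&0.152&0.48&0.995\\
J_4=[2/3,3/4]&1.1&J_3&J_2&0.260&0.48&1.094\\
J_5=[3/4,1]&1.8&J_3&J_2&1&0.48&1.772
\end{array}
\]
\caption{The function $\eta$ and the estimates in the proof of Lemma~\ref{lem:test}.}
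\label{tab}
\end{table}

\begin{lemma}\label{lem:test}
For every pair $v$,
\[
zV(Av)+zV(Rv)+\sum_{K\ge3}\ \sum_{M\in\calM_K}z^KV(Mv)\le0.997\,V(v).
\]
\end{lemma}
\begin{proof}
Let $r$ be the ratio of $v$, and put $\kappa(r)=(\frac53+\frac34r)/(\phi+r)$. We have
$\rho^{24}z=3^8z<0.362$ and $\eta\le1.8$. By Lemma~\ref{lem:detour}, the double sum is
therefore at most
\[
1.8\,\kappa(r)^{20}P(v)^{20}\cdot\frac13\sum_{K\ge3}0.362^K\le0.045\,\kappa(r)^{20}P(v)^{20}.
\]
By~\eqref{eq:P}, the left side of the claimed inequality is thus at most $P(v)^{20}$ times
\begin{equation}\label{eq:test}
\frac1{1.2}\left(\eta\Bigl(\frac1{1+r}\Bigr)+g(r)^{20}\,\eta\Bigl(\frac r{1+r}\Bigr)\right)
+0.045\,\kappa(r)^{20}.
\end{equation}
The columns $A$ and $R$ of Table~\ref{tab} give intervals containing $1/(1+r)$ and
$r/(1+r)$. The next two columns follow by evaluation at endpoints, since $g$ is increasing
and $\kappa$ is decreasing. The last column is the resulting bound for~\eqref{eq:test}. In
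each row it is less than $0.997$ times the value of $\eta$.
\end{proof}

\begin{theorem}\label{thm:lower}
The series $\sum_{n\ge2}n^{20}z^{\ell(n)}$ converges. Consequently, for all but
$O(X^{0.991})$ of the integers $n\le X$, every Lyndon word $w$ of length $n$ satisfies
\[
\calL(w)>1.03\log_\phi n.
\]
\end{theorem}
\begin{proof}
Let $w$ be a Lyndon word of length $n\ge2$ with $\calL(w)=\ell(n)$, and use length as the
weight. Let $i_0$ be the first index with $\#C_{i_0}=2$, let $v_0$ be the leading pair at
that stage, and put $K_0=c_0+\dots+c_{i_0-1}$. The leading pair at stage $0$ is $(1,1)$, so
Lemma~\ref{lem:norm} gives $N(v_0)\le3\rho^{K_0}$.

The stages $i_0,\dots,T-2$ split into detours and stages in case (i). A detour acts on the
leading pair as one step of the same cost. A stage $i$ in case (i) acts as $e\le c_i$ moves.
At the last stage, $n$ is the first coordinate of the image of the leading pair under $E_e$,
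and again $e\le c_{T-1}$. Hence some sequence of steps leads from $v_0$ to a pair $v$ with
first coordinate $n$, and by~\eqref{eq:cost} its total cost $k$ satisfies
$K_0+k\le\ell(n)$. Since $z<1$ and $V(v)\ge n^{20}$, we get
\[
n^{20}z^{\ell(n)}\le z^{K_0+k}V(v).
\]

The data consisting of $K_0$, $v_0$, and the sequence of steps determine $n$, so it suffices
to sum the right side over all such data. For fixed $v_0$, iterating Lemma~\ref{lem:test}
shows that the sum of $z^kV(v)$ over all finite sequences of steps is at most
$V(v_0)/0.003$. For fixed $K_0$, there are at most $(3\rho^{K_0})^2$ integer pairs $v_0$, and
each has $V(v_0)\le1.8\,(3\rho^{K_0})^{20}$. The total is thus at most a constant times
$\sum_{K_0\ge0}(\rho^{22}z)^{K_0}$, which is finite.

Finally, $1.03\,(20+\log_\phi1.2)<20.991$. So if $n\le X$ and $\ell(n)\le1.03\log_\phi n$,
then $n^{20}z^{\ell(n)}\ge n^{-0.991}\ge X^{-0.991}$. As the series converges, there are
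$O(X^{0.991})$ such $n$.
\end{proof}

\begin{remark}
The constants were chosen so that Table~\ref{tab} can be checked by hand. We do not claim
that $1.03$ is the limit of the method.
\end{remark}

\section{Lyndon words with few Lyndon factors}

To reach an arbitrary length, we cut a Fibonacci Lyndon word short and close it with a new
letter. Call a nonempty word $s$ \emph{pre-Lyndon} if none of its suffixes is $\prec s$.
Every nonempty prefix of a Lyndon word is pre-Lyndon. For $s\in\{\wa,\wb\}^+$, the word
$s\wc$ is Lyndon if and only if $s$ is pre-Lyndon; compare Duval~\cite{Duval}. Let $\pi(p)$
be the number of pre-Lyndon suffixes of a word $p$.

\begin{lemma}\label{lem:pre}
If $p$ is a proper prefix of $\sigma_2^k(\wa)$, then $\pi(p)\le2k$.
\end{lemma}
\begin{proof}
For $k=0$ the word $p$ is empty. Let $k\ge1$, and write $p=\sigma_2(p')\wa^j$, where $p'$ is
a proper prefix of $\sigma_2^{k-1}(\wa)$ and $j\in\{0,1,2\}$. We show that
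$\pi(p)\le\pi(p')+2$.

Suppose that a pre-Lyndon suffix of $p$ has the form $\sigma_2(s)\wa^j$, where $s$ is a
nonempty suffix of $p'$. Then $s$ is pre-Lyndon, because $\sigma_2$ preserves $\prec$. So
there are at most $\pi(p')$ suffixes of this form. The other pre-Lyndon suffixes are of three
kinds. First, there are the $j$ nonempty suffixes of $\wa^j$. Second, a pre-Lyndon suffix
beginning with $\wb$ contains no $\wa$, so it equals $\wb$, and then $j=0$. Third, a
pre-Lyndon suffix beginning at the second letter of a block $\word{aab}$ contains no
$\word{aa}$, so the block is the last such block, and $j\le1$. For each value of $j$, these
three kinds contribute at most two suffixes in total.
\end{proof}

\begin{theorem}\label{thm:all}
For every $n\ge1$ there is a Lyndon word $w$ of length $n$ on at most three letters with
$\calL(w)\le2\log_\phi n+6$.
\end{theorem}
\begin{proof}
We may assume that $n\ge2$. Choose $k\ge1$ with $F_{2k}<n\le F_{2k+2}$. The word
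$\sigma_2^k(\wa)$ has length $F_{2k+2}$. By Lemma~\ref{lem:morph} and $\calL(\word{aab})=4$,
it is a Lyndon word with at most $2k+2$ Lyndon factors. Let $p$ be its prefix of length
$n-1$. Then $\calL(p)\le2k+1$, the word $w=p\wc$ is Lyndon, and Lemma~\ref{lem:pre} gives
\[
\calL(w)=\calL(p)+1+\pi(p)\le4k+2.
\]
The claim follows because $n>F_{2k}\ge\phi^{2k-2}$.
\end{proof}

For typical lengths Christoffel words do better. Call a reduced fraction in $(0,1)$
\emph{small} if it has a continued fraction expansion with all partial quotients in
$\{1,2,3,4\}$. The set of irrationals in $(0,1)$ with such an expansion has Hausdorff
dimension $\delta_4=0.7889\ldots$, see~\cite{Jenkinson,PV}.

\begin{lemma}[Kan~\cite{Kan}]\label{lem:Kan}
There are constants $c,c'>0$ such that all but $O(Xe^{-c\sqrt{\log X}})$ of the integers in
$[X/2,X]$ are denominators of at least $c'X^{2\delta_4-1.001}$ small fractions.
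\end{lemma}

Kan proves this for every finite set of partial quotients of dimension greater than
$(\sqrt{17}-1)/4=0.7807\ldots$, and for those integers that are congruent to a denominator
modulo every $q$. Here all integers qualify. Indeed, the semigroup generated by $A$ and $RA$
modulo $q$ is a group. It contains the elementary matrices $R$ and $A^{-1}RA$, and hence all
of $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$.

\begin{theorem}\label{thm:almost}
We have $\ell(n)\le\ellC(n)\le1.2\log_\phi n$ for all but $o(X)$ of the integers $n\le X$.
\end{theorem}
\begin{proof}
Put $\tau=1.186$ and $\Psi(x,y)=(2.1x+y)^{-2}$. For a pair $(x,y)$ with ratio $r$,
\[
\sum_{a=1}^4\tau^a\,\frac{\Psi(ax+y,x)}{\Psi(x,y)}
=\sum_{a=1}^4\tau^a\left(\frac{2.1+r}{2.1(a+r)+1}\right)^2.
\]
Each term on the right is a convex function of $1/(2.1+r)$. The sum equals $0.9985\ldots$ at
$r=1/5$ and $0.9965\ldots$ at $r=5/6$, so it is less than $0.999$ on $[1/5,5/6]$. Starting from
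$(1,0)$, the ratio lies in this interval after any two or more partial quotients from
$\{1,2,3,4\}$. By iteration, the sum of
\[
\tau^{a_1+\dots+a_m}\,n^{-2}
\]
over all finite sequences $(a_1,\dots,a_m)$ in $\{1,2,3,4\}$ converges, where $n$ is the
denominator of $[0;a_1,\dots,a_m]$.

Since $1.2\log_\phi\tau>0.4253$, it follows that only $O(X^{1.5747})$ small fractions have a
denominator $n\in[X/2,X]$ and satisfy $1+a_1+\dots+a_m>1.2\log_\phi n$. If
$\ellC(n)>1.2\log_\phi n$, then by Lemma~\ref{lem:GSS} every small fraction with denominator
$n$ is of this kind. Apart from the exceptions in Lemma~\ref{lem:Kan}, each such $n$ accounts
for at least $c'X^{0.5768}$ fractions. So there are $O(X^{0.998})$ such $n$ in $[X/2,X]$
besides the exceptions. Summing over dyadic intervals completes the proof.
\end{proof}

Together with~\eqref{eq:saari} and its case of equality, the three theorems give the following
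picture.

\begin{corollary}
The quotient $\ell(n)/\log_\phi n$ has limit inferior $1$ and limit superior at most~$2$. On a
set of density one it lies between $1.03$ and $1.2$.
\end{corollary}

Whether the last two constants can be made to meet remains open.

\begin{conjecture}
There is a constant $\lambda$ such that $\ell(n)/\log_\phi n\to\lambda$ as $n$ tends to infinity
through a set of density one.
\end{conjecture}

\section{Lyndon factors of Christoffel words}

The aim of this section is Theorem~\ref{thm:gap}. The morphism $\sigma_4$ makes the length of a
word factor as a product at bounded cost. We show that Christoffel words cannot imitate this,
essentially because the matrices $A$ and $R$ are invertible.

The symmetric matrix $A$ has the orthogonal eigenvectors $\xi_+=(\phi,1)$ and $\xi_-=(-1/\phi,1)$,
which are Galois conjugates over $\mathbb Q$. For real $k$, let $A^{2k}$ be the matrix that
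multiplies $\xi_\pm$ by $\phi^{\pm2k}$. A \emph{chain of length $m$} is a function
\[
\Phi(k_1,\dots,k_m)=\mathbf p^{\T}A^{2k_m}M_{m-1}A^{2k_{m-1}}\cdots M_1A^{2k_1}\mathbf q,
\]
where $\mathbf p$ and $\mathbf q$ are nonzero integer vectors and each $M_i$ is a product of moves
containing at least one $R$.

\begin{lemma}\label{lem:chain}
Let $\Phi$ be a chain of length $m$.
\begin{itemize}
\item[(i)] We have
$\Phi(k_1,\dots,k_m)=\sum_{\varepsilon\in\{\pm1\}^m}b_\varepsilon\,
\phi^{2(\varepsilon_1k_1+\dots+\varepsilon_mk_m)}$, where all the constants $b_\varepsilon$ are
nonzero.
\item[(ii)] Fix integers $k_1,\dots,k_m\ge0$ and two distinct indices $i,i'$. The $2\times2$ matrix
of values of $\Phi$ obtained by adding $0$ or $1$ to $k_i$ and $0$ or $1$ to $k_{i'}$ is nonsingular.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Expand each $A^{2k_i}$ in the eigenbasis. Up to a nonzero factor, $b_\varepsilon$ is a product of
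numbers of the forms $\mathbf p^{\T}\xi$, $\xi^{\T}M_i\xi'$, and $\xi^{\T}\mathbf q$, with
$\xi,\xi'\in\{\xi_+,\xi_-\}$. The first and last are nonzero because $\phi$ is irrational. By Galois
conjugation, it remains to consider $\xi_+^{\T}M_i\xi_+$, which is positive, and $\xi_-^{\T}M_i\xi_+$.
If the latter vanishes, then $M_i$ fixes the ratio $1/\phi$. The move $R$ only produces ratios
$\le1/2<1/\phi$, and $A$ produces $1/\phi$ only from $1/\phi$. Working backwards, we find that every
move in $M_i$ is $A$, a contradiction.

(ii) Up to transposition, the matrix equals
$(\mathbf p',A^2\mathbf p')^{\T}M'(\mathbf q',A^2\mathbf q')$, where $\mathbf p'$ and $\mathbf q'$ are
nonzero integer vectors and $M'$ is invertible. The outer factors are invertible because $A^2$ has no
rational eigenvector.
\end{proof}

The first part of the next proof is an elementary instance of the principle behind Laurent's theorem
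on exponential Diophantine equations~\cite{Laurent}.

\begin{lemma}\label{lem:rigid}
Let $\Phi_1$ and $\Phi_2$ be chains of length $s$, and let $\Phi$ be a chain of length $m$. Put
$j_h=\nu^h$ for $1\le h\le2s$. Suppose that, as $\nu$ runs through an infinite set of positive
integers, there are integers $k_i=k_i(\nu)\to+\infty$ with
\begin{equation}\label{eq:ident}
\Phi(k_1,\dots,k_m)=\Phi_1(j_1,\dots,j_s)\,\Phi_2(j_{s+1},\dots,j_{2s}).
\end{equation}
Then $m\ge3s$.
\end{lemma}
\begin{proof}
Let $G$ be the additive group of integer sequences generated by the $k_i$ and the $j_h$. It is
countable, so after passing to a subsequence we may assume that each of its elements is eventually
constant or tends to $\pm\infty$. Modulo the eventually constant sequences, $G$ is finitely generated
and torsion-free. Let $\mathbf t=(t_1,\dots,t_d)$ represent a basis of this quotient. For large $\nu$
we then have
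\begin{equation}\label{eq:param}
k_i=k_i^0+\mathbf v_i\cdot\mathbf t,\qquad j_h=j_h^0+\mathbf e_h\cdot\mathbf t,
\end{equation}
with constants $k_i^0,j_h^0$ and vectors $\mathbf v_i,\mathbf e_h\in\mathbb Z^d$. The $\mathbf v_i$ are
nonzero. The $\mathbf e_h$ are linearly independent, because no nontrivial combination of
$\nu,\dots,\nu^{2s}$ is bounded.

Substituting~\eqref{eq:param} turns both sides of~\eqref{eq:ident} into Laurent polynomials in
$\phi^{2t_1},\dots,\phi^{2t_d}$. Along our sequence, the quotient of two distinct monomials tends to $0$
or $\infty$. A nonzero Laurent polynomial therefore has a dominant term and is eventually nonzero. Hence
the two polynomials are equal, and~\eqref{eq:ident} holds for every $\mathbf t\in\mathbb R^d$.

We compare their Newton polytopes. By Lemma~\ref{lem:chain}(i), the exponents on the left have the form
$\sum\varepsilon_i\mathbf v_i$. Their convex hull is the sum of the segments $[-\mathbf v_i,\mathbf v_i]$.
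Each vertex of this sum arises from exactly one choice of signs, so its coefficient is nonzero. The same
applies on the right, and thus
\[
\sum_{i=1}^m[-\mathbf v_i,\mathbf v_i]=\sum_{h=1}^{2s}[-\mathbf e_h,\mathbf e_h].
\]
The edges of a sum of segments have exactly the directions of the segments, and an edge is a translate of
the sum of all the segments parallel to it. Consequently, each $\mathbf v_i$ is parallel to some
$\mathbf e_h$, and each $\mathbf e_h$ is parallel to at least one~$\mathbf v_i$. Call $h$ \emph{simple} if
there is only one such $i$. In that case $\mathbf v_i=\pm\mathbf e_h$, and the sign is $+$ because $k_i$ and
$j_h$ both tend to $+\infty$.

Suppose that $m<3s$. Then fewer than $s$ indices fail to be simple, so there are simple indices $h\le s$ and
$h'>s$. Let $i$ and $i'$ be their partners. Start from $\mathbf t(\nu)$ for one large $\nu$. Since the
vectors $\mathbf e_1,\dots,\mathbf e_{2s}$ are independent, we can shift $\mathbf t$ so as to add $0$ or $1$
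to $j_h$ and $0$ or $1$ to $j_{h'}$, leaving the other $j$'s unchanged. This adds the same amounts to $k_i$
and $k_{i'}$ and leaves the other $k$'s unchanged. The four values of the right side of~\eqref{eq:ident} form
a matrix of rank at most one, because $j_h$ occurs only in $\Phi_1$ and $j_{h'}$ only in $\Phi_2$. This
contradicts Lemma~\ref{lem:chain}(ii).
\end{proof}

\begin{theorem}\label{thm:gap}
For every $B$ there is a Lyndon word $w$ over $\{\wa,\wb\}$ such that every Christoffel word of length $|w|$
has more than $\calL(w)+B$ Lyndon factors. In particular, $\ellC(n)-\ell(n)$ is unbounded.
\end{theorem}
\begin{proof}
Define the \emph{loss} of a move $R$ applied at ratio $r$ to be $-\log_\phi g(r)\ge0$. After a run of moves
$A$ whose length tends to infinity, the ratio tends to $1/\phi$. The loss of a move $R$ following such a run
therefore tends to
\[
\Delta=-\log_\phi g(1/\phi)=\log_\phi(\sqrt5/2)>0.
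\]
Suppose that the theorem fails for some $B$, and fix an integer $s\ge1$ with $(s-1)\Delta>B+3$. For
$\nu\ge1$, put $j_h=\nu^h$ and
\[
w=\bigl(\sigma_2^{j_1}\sigma_1\cdots\sigma_2^{j_s}\sigma_1\bigr)\,\sigma_4\,
\bigl(\sigma_2^{j_{s+1}}\sigma_1\cdots\sigma_2^{j_{2s}}\sigma_1\bigr)(\word{ab}).
\]
Let $n=|w|$ and $J=\sum_{h}(2j_h+1)$. By Lemma~\ref{lem:morph}, the word $w$ is Lyndon and
$\calL(w)\le J+7$.

Let $f$ be a morphism with $(|f(\wa)|,|f(\wb)|)=(x,y)$. The corresponding pairs for $f\sigma_1$, $f\sigma_2$,
and $f\sigma_4$ are $R(x,y)$, $A^2(x,y)$, and $(x+y)\cdot(2,1)$, respectively. Hence $n=\Phi_1\Phi_2$ for the
two chains
\begin{align*}
\Phi_1&=(1,1)^{\T}RA^{2j_s}\cdots RA^{2j_1}(1,1),\\
\Phi_2&=(1,1)^{\T}RA^{2j_{2s}}\cdots RA^{2j_{s+1}}(2,1).
\end{align*}
We follow the value of $P$ through this computation. It starts at $P(1,1)=\phi^2$. The $J$ moves multiply it
by $\phi^{J-2s\Delta+o(1)}$ as $\nu\to\infty$, by~\eqref{eq:P}. The morphism $\sigma_4$ multiplies it by at
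least $\phi^2$, and its final value is at most $\phi n$. Thus $\log_\phi n\ge J+3-2s\Delta-o(1)$, and
\begin{equation}\label{eq:cheap}
\calL(w)\le\log_\phi n+2s\Delta+4+o(1).
\end{equation}

By assumption, there is a Christoffel word $w'$ of length $n$ with $\calL(w')\le\calL(w)+B$. As noted after
Lemma~\ref{lem:GSS}, a sequence of $\calL(w')-2$ moves leads from $(1,1)$ to a pair with first coordinate $n$.
Let $D$ be the total loss of this sequence. By~\eqref{eq:P} we have $\phi^{\calL(w')-D}\ge\phi n$.
With~\eqref{eq:cheap}, this gives
\begin{equation}\label{eq:loss}
D\le2s\Delta+B+3+o(1).
\end{equation}

It follows that the number of moves $R$ in the sequence is bounded. Indeed, a move $R$ at ratio $\le3/4$ has
loss at least $-\log_\phi g(3/4)>0$. A move $R$ at ratio $>3/4$ is either the first move, or it follows a move
$A$ at ratio $<1/3$, which in turn follows a move $R$ at ratio $<1/2$.

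We may therefore pass to a subsequence along which the number of moves $R$ is constant, and each maximal run
of moves $A$ either has constant length, or has length of constant parity tending to infinity. Let $m$ be the
number of runs of the second kind. Then $n=\Phi(k_1,\dots,k_m)$ for a fixed chain $\Phi$ and integers
$k_i\to\infty$, so $m\ge3s$ by Lemma~\ref{lem:rigid}. All of these runs except possibly the last are followed
by a move $R$. Hence $D\ge(3s-1)\Delta-o(1)$. Comparing this with~\eqref{eq:loss} gives $(s-1)\Delta\le B+3$,
contrary to the choice of $s$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:gap}, there are infinitely many lengths at which no minimizing word is a Christoffel word.
So Saari's conjecture cannot be repaired by excluding finitely many lengths. Because the proof passes to
subsequences, it gives neither the smallest such length nor a rate of growth for $\ellC(n)-\ell(n)$.
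\end{remark}

\begin{thebibliography}{99}
\bibitem{BK} J. Bourgain and A. Kontorovich. On Zaremba's conjecture. \emph{Ann. of Math.}~\textbf{180} (2014), 137--196.
\bibitem{Duval} J.-P. Duval. Factorizing words over an ordered alphabet. \emph{J. Algorithms}~\textbf{4} (1983), 363--381.
\bibitem{GF} T. Gateva-Ivanova and G. Fl{\o}ystad. Monomial algebras defined by Lyndon words. \emph{J. Algebra}~\textbf{403} (2014), 470--496.
\bibitem{GSS} A. Glen, J. Simpson, and W. F. Smyth. Counting Lyndon factors. \emph{Electron. J. Combin.}~\textbf{24}(3) (2017), \#P3.28.
\bibitem{Huang} S. Huang. An improvement to Zaremba's conjecture. \emph{Geom. Funct. Anal.}~\textbf{25} (2015), 860--914.
\bibitem{Jenkinson} O. Jenkinson. On the density of Hausdorff dimensions of bounded type continued fraction sets: the Texan conjecture. \emph{Stoch. Dyn.}~\textbf{4} (2004), 63--76.
\bibitem{Kan} I. D. Kan. A strengthening of a theorem of Bourgain and Kontorovich.~V. \emph{Proc. Steklov Inst. Math.}~\textbf{296} (2017), 125--131. Theorem~1.2 in arXiv:1604.04884.
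\bibitem{Laurent} M. Laurent. \'Equations diophantiennes exponentielles. \emph{Invent. Math.}~\textbf{78} (1984), 299--327.
\bibitem{Lothaire} M. Lothaire. \emph{Combinatorics on Words}. Cambridge University Press, 1997.
\bibitem{PV} M. Pollicott and P. Vytnova. Hausdorff dimension estimates applied to Lagrange and Markov spectra, Zaremba theory, and limit sets of Fuchsian groups. \emph{Trans. Amer. Math. Soc. Ser.~B}~\textbf{9} (2022), 1102--1159.
\bibitem{Reutenauer} C. Reutenauer. \emph{Free Lie Algebras}. Oxford University Press, 1993.
\bibitem{Saari} K. Saari. Lyndon words and Fibonacci numbers. \emph{J. Combin. Theory Ser.~A}~\textbf{121} (2014), 34--44.
\bibitem{Shkredov} I. D. Shkredov. On some results of Korobov and Larcher and Zaremba's conjecture. Preprint, arXiv:2603.14116, 2026.
\bibitem{Zhang} X. Zhang. Expansion in $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$ and Zaremba's conjecture. Preprint, arXiv:2605.02518, 2026.
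\end{thebibliography}

\end{document}
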